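\documentclass[reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\fP}{\mathcal P}
\newcommand{\fW}{\mathcal W}
\newcommand{\fH}{\mathcal H}
\newcommand{\fN}{\mathcal N}
\newcommand{\fJ}{\mathcal J}
\newcommand{\fT}{\mathcal T}
\newcommand{\cH}{\mathfrak H}
\newcommand{\cS}{\mathfrak S}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
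\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A short derivation of the $\fP(\Phi)_2$ measure]
{A short derivation of the $\fP(\Phi)_2$ measure\\ from many-body quantum Gibbs states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nam, Yang and Zhu proved that the defocusing $\fP(\Phi)_2$ measure on the torus
is the limit of Bose gases with a $p$-body interaction of range $\eps$ at inverse
temperature $\lambda$, provided that $\eps\ge\lambda^\eta$ for a small
$\eta=\eta(p)$. We give a short, self-contained proof of their whole theorem,
valid for every $\eta<1/2$. The counterterms are obtained by inverting a
triangular matrix. Evaluated on a Poisson process driven by the free field, the
many-body interaction is close to the local one in every $L^q$, and one
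application of Nelson's argument controls the quantum and classical Gibbs weights
together. Liang's upper-symbol bounds then approximate the Gibbs state in trace
norm at a polynomial rate. The convergence of the density matrices follows
without correlation inequalities or kernel estimates.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On the torus $\Lambda=\RR^2/\ZZ^2$, put $h=1-\Delta$ and let $\mu_0$ be the law of
the complex Gaussian free field $u$ with covariance $h^{-1}$. Fix $p\ge2$ and
$\fP(z)=\sum_{r=1}^pa_r|z|^{2r}$ with real coefficients and $a_p>0$. The
associated $\fP(\Phi)_2$ measure is
\begin{equation}\label{eq:mu}
 \ud\mu=\cZ^{-1}e^{-V}\ud\mu_0,\qquad
 V=\sum_{r=1}^pa_r\int_\Lambda\Wick{|u(x)|^{2r}}\ud x,\qquad
 \cZ=\int e^{-V}\ud\mu_0 .
\end{equation}
The choice $\fP(z)=|z|^{2p}/p$ gives the $\Phi^{2p}_2$ measure. Such measures were
first constructed in quantum field theory \cite{Nel66,Sim74}, and were later shown
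to be invariant under nonlinear Schr\"odinger flows \cite{Bou96,DNY24}.

We are concerned with obtaining $\mu$ from a Bose gas. Let
$\Gamma_\lambda=Z_\lambda^{-1}e^{-\HH_\lambda}$ be the grand-canonical Gibbs state
at inverse temperature $\lambda$, with a renormalized $p$-body interaction of
range $\eps$, and let $\Gamma_0=Z_0^{-1}e^{-\HH_0}$ be the free state. Nam, Yang
and Zhu \cite{NYZ26} proved that
\[
 \log\frac{Z_\lambda}{Z_0}\to\log\cZ,\qquad
 k!\lambda^k\Gamma_\lambda^{(k)}\to
 \int|u^{\otimes k}\rangle\langle u^{\otimes k}|\ud\mu(u)
\]
as $\lambda,\eps\to0$ with $\eps\ge\lambda^\eta$, the second limit being in
Hilbert--Schmidt norm. They also proved that
$\lambda(\Gamma_\lambda^{(1)}-\Gamma_0^{(1)})$ converges in trace norm. Their
argument requires $\eta<1/(96p)$. The purpose of this paper is to give a much
shorter proof, which works for all $\eta<1/2$.

Limits of this kind were first studied by Lewin, Nam and Rougerie \cite{LNR15}.
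Pair interactions of fixed range in two and three dimensions were treated in
\cite{LNR21,FKSS22}. The local $\Phi^4_2$ measure was reached in \cite{FKSS25},
and polynomially small ranges in \cite{NZZ25,JR25}. The proof in \cite{NYZ26},
which to our knowledge is the only one for $p\ge3$, builds on \cite{LNR21,NZZ25}.
It uses a graph expansion, localization to low momenta, the quantum de Finetti
theorem and the correlation inequalities of \cite{DNN25}.

The work closest to ours in method is that of Liang \cite{Lia26a,Lia26b}. He
writes $\Gamma_0$ as a mixture of coherent states, bounds $Z_\lambda$ from above
by the Golden--Thompson inequality, and bounds it from below by reweighting the
mixture. In this way he treats a class of three-body interactions of fixed range
\cite{Lia26a}, and local quartic limits, with $\eta<1/2$ in two dimensions
\cite{Lia26b}. The two free energy bounds in Section~\ref{sec5} are his. The
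simplifications made here are the following.

First, the hierarchy of counterterms is the inverse $B$ of the triangular matrix
$A$ of Wick contractions. The convergence of the nonlocal interaction to $V$ then
comes down to the identity $BA=1$ and one point-splitting estimate. There is no
induction on graphs and there are no remainder graphs to estimate.

Second, the quantum interaction, the Hartree interaction and $V$ are treated as
three random variables on one probability space. A single application of Nelson's
argument bounds the exponential moments of all three. Below the scale $\eps$, the
ultraviolet cutoff in this argument is the gas itself at a larger inverse
temperature. Thus one stability bound replaces the three in \cite{NYZ26}, and the
Hartree measure needs no separate construction.

Third, the reduced density matrices of $\Gamma_\lambda$ and of the trial state are
compared in \emph{trace} norm. This gives both convergence statements for density
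matrices at once. It also removes the weighted correlation estimates and quantum
kernel bounds used in \cite{Lia26b} for $p=2$. (Those tools cover three
dimensions as well, which our argument does not.)

\section{Setting and main result}\label{sec2}

Let $\cH=L^2(\Lambda)$ and $\cH^n=L^2_{\rm sym}(\Lambda^n)$, and let $\fN$ be the
number operator on the Fock space $\bigoplus_{n\ge0}\cH^n$. All states below have
the form $\Gamma=\bigoplus_n\Gamma_n$, and their reduced density matrices are
$\Gamma^{(k)}=\sum_{n\ge k}\binom nk\Tr_{k+1\to n}\Gamma_n$. The free gas is given by
\[
 \HH_0=\bigoplus_{n\ge0}\lambda\sum_{i=1}^n(1-\Delta_{x_i}),\qquad
 Z_0=\Tr e^{-\HH_0},\qquad \Gamma_0=Z_0^{-1}e^{-\HH_0},\qquad
 N_0=\Tr(\fN\Gamma_0).
\]

\begin{assumption}\label{ass}
The profile $v\in C_c(\RR^{2(p-1)})$ satisfies $v\ge0$, $\int v=1$ and
$\widehat v\ge0$, and $v(x_2-x_1,\dots,x_p-x_1)$ is symmetric in $x_1,\dots,x_p$.
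\end{assumption}

This is the assumption of \cite{NYZ26} without its decay condition on
$\widehat v$. For $x\in\Lambda^p$ put
\[
 w(x)=v^\eps(x_2-x_1,\dots,x_p-x_1),\qquad
 v^\eps(y)=\eps^{-2(p-1)}\sum_{n\in\ZZ^{2(p-1)}}v\big((y+n)/\eps\big).
\]
The function $w$ is continuous, symmetric and translation invariant. It has
integral $1$ and nonnegative Fourier coefficients. Write
$\diam x=\max_{i,j}|x_i-x_j|$, with distances taken on the torus. Since
$v(0)=\int\widehat v>0$, there are $b>0$ and $R\ge1$ such that, for small $\eps$,
\begin{equation}\label{eq:w}
 b\,\eps^{-2(p-1)}\one_{\{\diam x\le b\eps\}}\le w(x)\le
 C\eps^{-2(p-1)}\one_{\{\diam x\le R\eps\}} .
\end{equation}

We turn to the counterterms. Let $G(x-y)$ be the kernel of $h^{-1}$, and write
$[l]=\{1,\dots,l\}$ with $[0]=\emptyset$. For $T\subseteq S\subseteq[p]$, let
$\fJ(S,T)$ be the set of injections $\sigma:S\setminus T\to S$ without fixed
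points, and set
\begin{equation}\label{eq:A}
 A_{S,T}(x)=\sum_{\sigma\in\fJ(S,T)}G^\sigma(x),\qquad
 G^\sigma(x)=\prod_{i\in S\setminus T}G(x_i-x_{\sigma(i)}).
\end{equation}
Put $A_{S,T}=0$ if $T\not\subseteq S$. The matrix $A$, indexed by the subsets of
$[p]$, is triangular with unit diagonal. Its inverse is
$B=\sum_{j=0}^p(1-A)^j$. Hence $B_{S,T}=0$ unless $T\subseteq S$, and in that case
$B_{S,T}$ is a fixed integer combination of products $G^\sigma$, where
$\sigma:S\setminus T\to S$ has no fixed points but need not be injective. For
$0\le l\le p$ define
\begin{equation}\label{eq:F}
 F_l(x_{1:l})=\sum_{r=1}^pa_r\binom rl\int_{\Lambda^{p-l}}
 w(x)B_{[r],[l]}(x)\ud x_{l+1:p}.
\end{equation}
These kernels are symmetric, and they are continuous by Lemma~\ref{lem:kernel}.
Note that $F_p=a_pw$ and that $F_0$, $F_1$ are constants. For a finite signed
measure $\rho$ on $\Lambda$, let
\[
 \fW(\rho)=F_0+\sum_{l=1}^p\int_{\Lambda^l}F_l\ud\rho^{\otimes l}.
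\]
The interaction $\WW$ acts on $\cH^n$ as multiplication by the bounded function
$\fW(\lambda\sum_{i=1}^n\delta_{x_i}-\lambda N_0\ud x)$, and
\begin{equation}\label{eq:H}
 \HH_\lambda=\HH_0+\WW,\qquad Z_\lambda=\Tr e^{-\HH_\lambda},\qquad
 \Gamma_\lambda=Z_\lambda^{-1}e^{-\HH_\lambda}.
\end{equation}
The sum $\HH_0+\WW$ is taken sector by sector. By Lemma~\ref{lem:stab}, $\WW$ is
bounded below, so $Z_\lambda<\infty$.

\begin{remark}
Expanding the tensor powers gives, on $\cH^n$,
\[
 \WW=\sum_{l=0}^p\lambda^l\sum_{i_1,\dots,i_l=1}^nR_l(x_{i_1},\dots,x_{i_l}),
 \qquad
 R_l=\sum_{m=l}^p\binom ml(-\lambda N_0)^{m-l}\int F_m\ud x_{l+1:m}.
\]
This is the form used in \cite{NYZ26}, with chemical potential $\vartheta=-1-R_1$
and energy shift $E_0=R_0$. The kernels $F_l$ are defined there through a
recursion on graphs. We check in Appendix~\ref{app} that the recursion yields
\eqref{eq:F}, so \eqref{eq:H} is exactly the Hamiltonian of \cite{NYZ26}.
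\end{remark}

We write $\cS^1$ for the trace class and $\cS^2$ for the Hilbert--Schmidt class.

\begin{theorem}\label{thm}
Let $v$ satisfy Assumption~\ref{ass} and let $0<\eta<1/2$. The following hold as
$\lambda,\eps\to0$ with $\eps\ge\lambda^\eta$.

\emph{(1)} The relative free energy converges:
\begin{equation}\label{eq:thm1}
 \log\frac{Z_\lambda}{Z_0}\to\log\cZ .
\end{equation}

\emph{(2)} For every $k\ge1$,
\begin{equation}\label{eq:thm2}
 \Big\|k!\lambda^k\Gamma_\lambda^{(k)}
 -\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\ud\mu(u)\Big\|_{\cS^2}\to0 .
\end{equation}

\emph{(3)} The relative one-body density matrix converges in trace norm:
\begin{equation}\label{eq:thm3}
 \Big\|\lambda\big(\Gamma_\lambda^{(1)}-\Gamma_0^{(1)}\big)
 -\int|u\rangle\langle u|\ud(\mu-\mu_0)(u)\Big\|_{\cS^1}\to0 .
\end{equation}
\end{theorem}

This contains the main theorem of \cite{NYZ26} (Theorem~2.3 there), which is the
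case $\fP(z)=|z|^{2p}/p$ with small $\eta$, and also its extension to general
$\fP$ (Theorem~2.4 there).

\subsubsection*{Strategy of the proof}
The particle positions in the state $\Gamma_0$ form a Poisson process whose random
intensity is the squared modulus of a Gaussian field. This description of the free
gas goes back to Macchi \cite{Mac75}; Gaussian--Poisson representations have
recently been used for interacting gases in \cite{DNR26,Lu26}. It turns $\WW$ into
a random variable $W_\lambda$ defined on the same space as $u$. We construct a
Hartree interaction $W_0$, which is a function of $u$ depending on $\eps$ but not
on $\lambda$, and show that
\[
 W_\lambda-W_0=O(\lambda^c),\qquad W_0-V=O(\eps^c)
\]
in every $L^q$. Nelson's argument gives the same rates for the Gibbs weights.
The two free energy bounds then differ by $O(\lambda^c)$, and so $\Gamma_\lambda$
is polynomially close to an explicit mixture of coherent states. Since
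$\lambda\fN$ is only of order $|\log\lambda|$, this closeness passes to the
reduced density matrices.

\subsubsection*{Organization of the paper}
Section~\ref{sec3} constructs $W_0$ and compares it with $V$. Section~\ref{sec4}
compares $W_\lambda$ with $W_0$ and bounds the Gibbs weights. We prove
\eqref{eq:thm1} in Section~\ref{sec5} and \eqref{eq:thm2}--\eqref{eq:thm3} in
Section~\ref{sec6}. Appendix~\ref{app} only serves to match definitions.

\subsubsection*{Notations}
The positive constants $C$ and $c$ depend only on $\fP$, $v$, $\eta$ and on any
displayed subscripts. We assume throughout that $\eps$ is small, and we set
$L_\eps=|\log\eps|$ and $\tau=\eps^{1/\eta}$. Thus $\lambda\le\tau\le\eps^2$, and
\begin{equation}\label{eq:tau}
 \eps^{-1}\le t^{-\eta},\qquad L_\eps\le|\log t|\qquad\text{for }0<t\le\tau .
\end{equation}
For $k\in\ZZ^2$ let $e_k(x)=e^{2\pi ik\cdot x}$ and $h_k=1+4\pi^2|k|^2$. Then
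$u=\sum_k\hat u_ke_k$, where the $\hat u_k$ are independent circular complex
Gaussians of variance $h_k^{-1}$. The Green function is even and satisfies
$|G(x)|\le C(1+|\log|x||)$. We write $\rho(\phi)=\int\phi\ud\rho$, and
$\|\cdot\|_q$ is the $L^q$ norm of a random variable.

We quote two facts about Gaussian variables. \emph{Wick's theorem}
\cite[Chapter~3]{Jan97} expresses a product of Wick monomials as a sum over the
sets of disjoint pairs of factors from different monomials. Each pair is replaced
by the expectation of its product, and the unpaired factors are Wick ordered
together. \emph{Hypercontractivity} \cite[Theorem~5.10]{Jan97} states that
$\|Y\|_q\le C_nq^{n/2}\|Y\|_2$ for $q\ge2$, if $Y$ is an $L^2$ limit of Gaussian
polynomials of degree at most $n$. Three standard quantum inequalities are quoted
in Section~\ref{sec5}.

\section{Convergence of the Hartree interaction to the local interaction}\label{sec3}

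We regularize $u$ with the Bose--Einstein distribution. For $0<t\le1/2$ set
\[
 m_t(k)=\Big(\frac{th_k}{e^{th_k}-1}\Big)^{1/2},\qquad
 u_t=\sum_km_t(k)\hat u_ke_k,\qquad
 G_t=\sum_k\frac{m_t(k)^2}{h_k}e_k,\qquad \kappa_t=G_t(0).
\]
The field $u_t$ is smooth, its covariance is $G_t$, and
$\kappa_\lambda=\lambda N_0$. The function $z/(e^z-1)$ decreases on $(0,\infty)$
and lies between $1-z$ and $e^{-z/2}$. Therefore $m_t(k)$ decreases in $t$, and
\begin{equation}\label{eq:m}
 0\le1-m_t(k)\le(th_k)^\theta\quad(0<\theta\le1),\qquad
 \tfrac12\le\kappa_t\le C|\log t| .
\end{equation}
By the Hausdorff--Young inequality, $G_t\to G$ in $L^p(\Lambda)$ as $t\to0$.

\subsection{The effective kernels}
The use of Fourier positivity in the next lemma follows \cite[Lemma~B.2]{NYZ26}.

\begin{lem}\label{lem:kernel}
If $\Pi$ is a product of at most $p$ factors $G(x_i-x_j)$ with $i\ne j$, then
$\int_{\Lambda^p}w|\Pi|\le CL_\eps^p$. In particular $|F_0|\le CL_\eps^p$. For
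$1\le l\le p$, the kernel $F_l$ is continuous and
\begin{equation}\label{eq:Fbound}
 |F_l(x)|\le CL_\eps^{p-l}\eps^{-2(l-1)}\one_{\{\diam x\le R\eps\}},\qquad
 \sum_{k\in(\ZZ^2)^l}|\widehat F_l(k)|\le CL_\eps^{p-l}\eps^{-2(l-1)} .
\end{equation}
\end{lem}

\begin{proof}
Let $l\ge1$, and let $\Pi$ be a product of $m\le p$ factors $G(x_i-x_j)$ with
$i>l$ and $j\ne i$. We claim that
\begin{equation}\label{eq:Pi}
 \int w|\Pi|\ud x_{l+1:p}\le
 CL_\eps^m\eps^{-2(l-1)}\one_{\{\diam x_{1:l}\le R\eps\}} .
\end{equation}
For $m=0$ this follows from \eqref{eq:w}. For $m\ge1$, bound $|\Pi|$ by the sum of
the powers $|G(x_i-x_j)|^m$ and use \eqref{eq:w}. The integral in $x_i$ over
$|x_i-x_j|\le R\eps$ is at most $C\eps^2L_\eps^m$. Every other integration
variable lies within $R\eps$ of $x_1$ and contributes $C\eps^2$. This proves
\eqref{eq:Pi}. Since $G$ is even, the case $l=1$ gives the first assertion.

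By \eqref{eq:F}, $F_l$ is a fixed linear combination of functions
$K=\int w\Pi\ud x_{l+1:p}$ with $m\le p-l$, so the first bound in
\eqref{eq:Fbound} holds. Define $K_t$ in the same way with $G_t$ in place of $G$.
Its integrand is a product of continuous functions with nonnegative Fourier
coefficients, so $K_t$ is continuous and $\widehat K_t\ge0$. Every factor of $\Pi$
contains an integration variable, so H\"older's inequality shows that $K_t\to K$
uniformly as $t\to0$. Hence $K$ is continuous and $\widehat K\ge0$. Fej\'er's
theorem now gives $\sum_k|\widehat K(k)|=K(0)$, which is bounded by \eqref{eq:Pi}.
\end{proof}

It follows that $\fW(\rho)$ is controlled by averages of $\rho$ at scale $\eps$.
Let $\fT$ be the set of complex Borel functions $\phi$ on $\Lambda$ with
$\sup|\phi|\le\eps^{-2}$ and $\int|\phi|\le1$. For a random finite signed measure
$\rho$, put
\[
 [\rho]_q=\sup_{\phi\in\fT}\|\rho(\phi)\|_q .
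\]

\begin{lem}\label{lem:lip}
For $q\ge2$ and random finite signed measures $\rho,\rho'$,
\[
 \|\fW(\rho)-\fW(\rho')\|_q\le
 CL_\eps^p\,[\rho-\rho']_{pq}\big(1+[\rho]_{pq}+[\rho']_{pq}\big)^{p-1}.
\]
\end{lem}

\begin{proof}
We write $F_l$ as a superposition of tensor products, in the spirit of the density
channels of \cite{Lia26a}. Let $\chi_y$ and $\chi'_y$ be the uniform probability
densities on the discs with center $y$ and radii $\eps$ and $(R+1)\eps$. Let
$\beta=\pi(R+1)^2\eps^2$. If $\diam x_{1:l}\le R\eps$, then
$\beta^{l-1}\int\chi_y(x_1)\prod_{j=2}^l\chi_y'(x_j)\ud y=1$. Multiplying $F_l$ by
this expression and expanding $F_l$ in its Fourier series, we get
\[
 \int F_l\ud\rho^{\otimes l}=\beta^{l-1}\sum_k\widehat F_l(k)
 \int_\Lambda\rho(e_{k_1}\chi_y)\prod_{j=2}^l\rho(e_{k_j}\chi'_y)\ud y .
\]
All test functions here belong to $\fT$, and
$\beta^{l-1}\sum_k|\widehat F_l(k)|\le CL_\eps^p$. Replace $\rho$ by $\rho'$ one
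factor at a time, and apply the inequalities of Minkowski and H\"older.
\end{proof}

\subsection{The Hartree interaction}
Let $\rho_t=(|u_t|^2-\kappa_t)\ud x$.

\begin{lem}\label{lem:hartree}
Let $q\ge2$. Then $[\rho_t]_q\le CqL_\eps$ for all $0<t\le1/2$. As $t\to0$,
$\fW(\rho_t)$ converges in $L^q$ to a limit $W_0$, and
\begin{equation}\label{eq:hartree}
 \|\fW(\rho_t)-W_0\|_q\le Cq^pt^c\qquad\text{for }0<t\le\tau .
\end{equation}
\end{lem}

\begin{proof}
For $\phi\in\fT$ we have
$\rho_t(\phi)=\sum_{k,k'}m_t(k)m_t(k')\widehat\phi(k'-k)
\Wick{\hat u_k\overline{\hat u_{k'}}}$.
The Wick products in this sum are orthogonal, with squared norms
$(h_kh_{k'})^{-1}$. Hence
\[
 \|\rho_t(\phi)\|_2^2\le\sum_{k,k'}\frac{|\widehat\phi(k'-k)|^2}{h_kh_{k'}}
 =\iint\overline{\phi(x)}\phi(y)G(x-y)^2\ud x\ud y\le CL_\eps^2,
\]
where we split the integral at $|x-y|=\eps$. Next fix $\theta\in(2\eta,1)$, and let
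$0<s\le t$. By \eqref{eq:m},
\[
 \frac{|m_s(k)m_s(k')-m_t(k)m_t(k')|^2}{h_kh_{k'}}
 \le\frac{1-m_t(k)m_t(k')}{h_kh_{k'}}
 \le t^\theta\,\frac{h_k^\theta+h_{k'}^\theta}{h_kh_{k'}}
 \le2t^\theta\big(h_k^{\theta-2}+h_{k'}^{\theta-2}\big).
\]
Since $\sum_kh_k^{\theta-2}<\infty$ and $\int|\phi|^2\le\eps^{-2}$, we obtain
$\|\rho_t(\phi)-\rho_s(\phi)\|_2^2\le Ct^\theta\eps^{-2}$. Hypercontractivity gives
$[\rho_t]_q\le CqL_\eps$ and $[\rho_t-\rho_s]_q\le Cq\,t^{\theta/2}\eps^{-1}$. By
Lemma~\ref{lem:lip},
\[
 \|\fW(\rho_t)-\fW(\rho_s)\|_q\le Cq^pL_\eps^{2p}\,t^{\theta/2}\eps^{-1}.
\]
So the limit exists, and \eqref{eq:hartree} follows from \eqref{eq:tau} because
$\theta/2>\eta$.
\end{proof}

\subsection{The zero-range limit}
For $1\le r\le p$, let $\Sigma_r$ be the set of $k\in(\ZZ^2)^{2r}$ with
$k_1+\dots+k_r=k_{r+1}+\dots+k_{2r}$, and put
$\xi_k=\Wick{\prod_{j\le r}\hat u_{k_j}\prod_{j>r}\overline{\hat u_{k_j}}}$. For
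coefficients $\alpha_k$ and for $1\le i\le2r$, we have
\begin{equation}\label{eq:chaos}
 \Big\|\sum_{k\in\Sigma_r}\alpha_k\xi_k\Big\|_2^2
 \le(r!)^2\sum_{k\in\Sigma_r}|\alpha_k|^2\prod_{j=1}^{2r}h_{k_j}^{-1},\qquad
 \sum_{k\in\Sigma_r}h_{k_i}^{1/2}\prod_{j=1}^{2r}h_{k_j}^{-1}<\infty .
\end{equation}
The first bound follows from Wick's theorem and the Cauchy--Schwarz inequality.
The second is Young's convolution inequality, since $(h_k^{-1/2})\in\ell^3(\ZZ^2)$
and $(h_k^{-1})\in\ell^s(\ZZ^2)$ for every $s>1$. Thus
$I_r=\sum_{k\in\Sigma_r}\xi_k$ converges in $L^2$. A Fourier cutoff on $u$
multiplies the terms of this series by bounded factors that tend to $1$, so $I_r$
is the usual $\int\Wick{|u|^{2r}}$, and $V=\sum_ra_rI_r$. We set $I_0=1$.

\begin{lem}\label{lem:split}
If $t\le\delta^2$ and $|z_j|\le\delta$ for $1\le j\le2r$, then
\[
 \Big\|\int_\Lambda\Wick{\prod_{j\le r}u_t(y+z_j)
 \prod_{j>r}\overline{u_t(y+z_j)}}\ud y-I_r\Big\|_2\le C\delta^{1/2}.
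\]
\end{lem}

\begin{proof}
The integral equals $\sum_{k\in\Sigma_r}\alpha_k\xi_k$ with
$\alpha_k=\prod_jm_t(k_j)e_{\pm k_j}(z_j)$. The $j$-th factor has modulus at most
$1$. By \eqref{eq:m} with $\theta=1/2$, it differs from $1$ by at most
$2\delta h_{k_j}^{1/2}$. Hence
$|\alpha_k-1|^2\le2|\alpha_k-1|\le4\delta\sum_jh_{k_j}^{1/2}$, and
\eqref{eq:chaos} applies.
\end{proof}

\begin{prop}\label{prop:local}
For $q\ge2$, we have $\|W_0-V\|_q\le Cq^p\eps^{1/2}L_\eps^p$.
\end{prop}

\begin{proof}
The function $w$ is symmetric, and $B$ is covariant under relabeling of the
points. Hence \eqref{eq:F} gives
\begin{equation}\label{eq:Wrho}
 \fW(\rho_t)=\sum_{r=1}^pa_r\sum_{S\subseteq[r]}\int_{\Lambda^p}
 w(x)B_{[r],S}(x)\prod_{j\in S}\Wick{|u_t(x_j)|^2}\ud x .
\end{equation}
Define $G_t^\sigma$ and $A^t$ by \eqref{eq:A} with $G_t$ in place of $G$. By Wick's
theorem,
\[
 \prod_{j\in S}\Wick{|u_t(x_j)|^2}
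 =\sum_{T\subseteq S}\sum_{\sigma\in\fJ(S,T)}G_t^\sigma(x)\,
 \Wick{\prod_{i\in T}u_t(x_i)
 \prod_{j\in S\setminus\operatorname{im}\sigma}\overline{u_t(x_j)}},
\]
where $\sigma(i)=j$ means that $u_t(x_i)$ is paired with $\overline{u_t(x_j)}$. The
last monomial has $|T|$ factors of each kind.

Insert this into \eqref{eq:Wrho}. The factor $wB_{[r],S}G_t^\sigma$ is invariant
under a common translation of all points, so the monomial may be replaced by its
average over such translations. Let $t\le\eps^2$. On the support of $w$,
Lemma~\ref{lem:split} applies with the shifts $x_j-x_1$ and $\delta=R\eps$. It
shows that this average is within $C\eps^{1/2}$ of $I_{|T|}$ in $L^2$. Therefore
\[
 \Big\|\fW(\rho_t)-\sum_{r=1}^pa_r\sum_{T\subseteq[r]}I_{|T|}
 \int w\,(BA^t)_{[r],T}\Big\|_2
 \le C\eps^{1/2}\sum_{r,S,T,\sigma}\int w\,|B_{[r],S}G_t^\sigma| .
\]
Each product in these integrals has at most $p$ Green functions, so H\"older's
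inequality allows us to let $t\to0$. Since $BA=1$ and $\int w=1$, the left side
tends to $\|W_0-V\|_2$. By Lemma~\ref{lem:kernel}, the limit of the right side is
at most $C\eps^{1/2}L_\eps^p$. Hypercontractivity in degree $2p$ completes the
proof.
\end{proof}

\section{A priori estimates for the many-body interaction}\label{sec4}

\subsection{Stability}
The next lemma is the logarithmic stability bound of
\cite[Lemmas~3.6 and~4.1]{NYZ26}. We prove it using their idea that the $p$-body
term dominates local averages of the density.

\begin{lem}\label{lem:stab}
For every finite measure $\nu\ge0$ on $\Lambda$ and every $\kappa\ge0$,
\[
 \fW(\nu-\kappa\ud x)\ge-C(\kappa+L_\eps)^p .
\]
\end{lem}

\begin{proof}
Put $M=\kappa+L_\eps$, $J_0=1$, and
$J_l=\eps^{-2(l-1)}\nu^{\otimes l}\{\diam x\le R\eps\}$ for $l\ge1$. Expand the
tensor powers and integrate out the Lebesgue variables using
Lemma~\ref{lem:kernel}. This gives
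\[
 \fW(\nu-\kappa\ud x)\ge a_p\int w\ud\nu^{\otimes p}-C\sum_{l=0}^{p-1}M^{p-l}J_l .
\]
Partition $\Lambda$ into $n^2$ equal squares $Q$, where $n=\lceil2/(b\eps)\rceil$,
and put $d_Q=n^2\nu(Q)$. Keeping only the configurations inside a single square,
we get $\int w\ud\nu^{\otimes p}\ge cn^{-2}\sum_Qd_Q^p$ from \eqref{eq:w}.

The set $\{\diam x\le R\eps\}$ is covered by the products
$Q_1\times\dots\times Q_l$ of squares at mutual distance at most $R\eps$. Each
square occurs in at most $C$ of these products, and
$\prod_j\nu(Q_j)\le\sum_j\nu(Q_j)^l$. Hence $J_l\le Cn^{-2}\sum_Qd_Q^l$. By Young's
inequality,
\[
 \fW(\nu-\kappa\ud x)\ge n^{-2}\sum_Q
 \Big(c\,d_Q^p-C\sum_{l=0}^{p-1}M^{p-l}d_Q^l\Big)\ge-CM^p .\qedhere
\]
\end{proof}

\subsection{Poisson fluctuations}
A Poisson process with finite intensity $\nu$ is a random point measure $\omega$
such that, for measurable $\Psi\ge0$,
\begin{equation}\label{eq:poisson}
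 \EE\Psi(\omega)=e^{-\nu(\Lambda)}\sum_{n\ge0}\frac1{n!}
 \int\Psi\Big(\sum_{i=1}^n\delta_{x_i}\Big)\ud\nu^{\otimes n}.
\end{equation}
In particular $\EE e^{\omega(\psi)}=\exp\int(e^\psi-1)\ud\nu$ for bounded real
$\psi$. Conditionally on $u$, let $\omega_t$ be a Poisson process with intensity
$t^{-1}|u_t|^2\ud x$, taken independently for different $t$. Define
\[
 W_t=\fW(t\omega_t-\kappa_t\ud x),\qquad 0<t\le\tau .
\]
Thus $W_\lambda$ is the value of $\WW$ at the configuration $\omega_\lambda$.

\begin{lem}\label{lem:poisson}
For $0<t\le\tau$ and $q\ge2$,
\[
 W_t\ge-C|\log t|^p,\qquad \|W_t-W_0\|_q\le Cq^pt^c,\qquad
 \|t\omega_t(\Lambda)\|_q\le Cq|\log t| .
\]
\end{lem}

\begin{proof}
The first bound follows from Lemma~\ref{lem:stab}, \eqref{eq:tau} and
\eqref{eq:m}. For the others, write $t\omega_t-\kappa_t\ud x=\rho_t+D$, where
$D=t\omega_t-|u_t|^2\ud x$. Let $\phi\in\fT$ be real, and let
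$s=\pm\eps(2t\kappa_t)^{-1/2}$. Then $|st\phi|\le\sqrt t/\eps\le1$. Using
$e^z-1-z\le z^2$ for $|z|\le1$ and $\phi^2\le\eps^{-2}|\phi|$, we find
\[
 \EE\big[e^{sD(\phi)}\,\big|\,u\big]
 =\exp\Big(\frac1t\int(e^{st\phi}-1-st\phi)|u_t|^2\Big)
 \le\exp\Big(\int|\phi|\,\frac{|u_t|^2}{2\kappa_t}\Big).
\]
For each $x$, the variable $|u_t(x)|^2/\kappa_t$ is exponential with mean $1$.
Since $\int|\phi|\le1$, Jensen's inequality bounds the expectation of the right
side by $2$. Hence $\EE e^{|sD(\phi)|}\le4$, and so $\|D(\phi)\|_q\le Cq/|s|$.
Separating real and imaginary parts of a general $\phi\in\fT$, we conclude that
\[
 [D]_q\le Cq\,\eps^{-1}(t\kappa_t)^{1/2}\le Cq\,t^{1/2-\eta}|\log t|^{1/2}.
\]
Lemmas~\ref{lem:lip} and~\ref{lem:hartree} now give
$\|W_t-\fW(\rho_t)\|_q\le Cq^pt^c$, and the second bound follows from
\eqref{eq:hartree}. The third holds because
$t\omega_t(\Lambda)=\kappa_t+\rho_t(1)+D(1)$ and $1\in\fT$.
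\end{proof}

\subsection{Convergence of the Gibbs weights}
We now apply Nelson's argument \cite{Nel66}. Versions of it for classical nonlocal
interactions appear in \cite{FKSS25,NYZ26}.

\begin{prop}\label{prop:nelson}
For each $Y\in\{W_\lambda,W_0,V\}$ we have $\|e^{-Y}\|_4\le C$. Moreover,
\begin{equation}\label{eq:weights}
 \|e^{-W_\lambda}-e^{-W_0}\|_2\le C\lambda^c,\qquad
 \|e^{-W_0}-e^{-V}\|_2\le C\eps^c .
\end{equation}
\end{prop}

\begin{proof}
We first find, for every $0<t\le1/2$, a random variable $Y_t$ such that
\begin{equation}\label{eq:nelson}
 Y_t\ge-C_0|\log t|^p,\qquad \|Y-Y_t\|_q\le C_0q^pt^{c_0}\quad\text{for all }q\ge2,
\end{equation}
where $C_0,c_0>0$ do not depend on $t$, $\lambda$ or $\eps$.

Let $V_t=\sum_ra_r\int\Wick{|u_t|^{2r}}$. The Wick power $\Wick{|u_t|^{2r}}$ is a
homogeneous polynomial of degree $r$ in $(|u_t|^2,\kappa_t)$ with leading term
$|u_t|^{2r}$. Since $a_p>0$, Young's inequality gives $V_t\ge-C|\log t|^p$.
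Lemma~\ref{lem:split} with $z_j=0$ and $\delta=\sqrt t$, together with
hypercontractivity, gives $\|V-V_t\|_q\le Cq^pt^{1/4}$. So for $Y=V$ we take
$Y_t=V_t$. For $Y=W_s$ with $s\in\{0,\lambda\}$, we take
\[
 Y_t=\begin{cases}
 W_s,&t\le s,\\ W_t,&s<t\le\tau,\\ V_t,&t>\tau.
 \end{cases}
\]
In the first two cases \eqref{eq:nelson} follows from Lemma~\ref{lem:poisson}. In
the third, write $W_s-V_t=(W_s-W_0)+(W_0-V)+(V-V_t)$, and use
Lemma~\ref{lem:poisson} and Proposition~\ref{prop:local} with $s<t$ and
$\eps<t^\eta$.

Now take $q=t^{-c_0/(2p)}$. For $t$ below a fixed constant, \eqref{eq:nelson} and
Markov's inequality give
\[
 \PP\big(-Y>C_0|\log t|^p+1\big)\le\PP\big(|Y-Y_t|>1\big)
 \le\big(C_0t^{c_0/2}\big)^q\le\exp\big(-t^{-c_0/(2p)}\big).
\]
Thus $\PP(-Y>z)\le\exp(-e^{cz^{1/p}})$ for $z\ge C$, which implies
$\EE e^{-4Y}\le C$. Finally, \eqref{eq:weights} follows from
$|e^{-y}-e^{-y'}|\le|y-y'|(e^{-y}+e^{-y'})$, H\"older's inequality,
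Lemma~\ref{lem:poisson} and Proposition~\ref{prop:local}.
\end{proof}

Let $\cZ^\eps=\EE e^{-W_0}$, and let $g^\eps=e^{-W_0}/\cZ^\eps$ be the density of
the Hartree measure. Let $g=e^{-V}/\cZ$ be the density of $\mu$. By
\eqref{eq:weights}, for small $\eps$,
\begin{equation}\label{eq:g}
 |\cZ^\eps-\cZ|+\|g^\eps-g\|_2\le C\eps^c,\qquad \cZ^\eps\ge c,\qquad
 \|g^\eps\|_2\le C .
\end{equation}

\section{Convergence of the relative free energy}\label{sec5}

This section follows the upper-symbol method of Liang \cite{Lia26a,Lia26b}. Let
$\fH(\Gamma,\Gamma')=\Tr\Gamma(\log\Gamma-\log\Gamma')$ be the relative entropy. We
use three standard inequalities.
\begin{itemize}
\item \emph{Golden--Thompson} \cite[Chapter~8]{Sim05}. If $H$ is self-adjoint,
$e^{-H}$ is trace class and $K$ is bounded and self-adjoint, then
$\Tr e^{-H-K}\le\Tr(e^{-K}e^{-H})$.
\item \emph{Monotonicity of relative entropy} \cite[Chapter~5]{OP93}. If $\Xi$ is
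a random state and $Y\ge0$ is a random variable with $\EE Y=1$, then
$\fH(\EE[Y\Xi],\EE\Xi)\le\EE[Y\log Y]$. This is monotonicity under the unital
completely positive map $K\mapsto\Tr(K\Xi)\in L^\infty(\PP)$.
\item \emph{Pinsker} \cite[Chapter~5]{OP93}. Any two states satisfy
$\|\Gamma-\Gamma'\|_{\cS^1}^2\le2\fH(\Gamma,\Gamma')$.
\end{itemize}

From now on, $\Xi$ is the phase-averaged coherent state
\[
 \Xi=e^{-\|f\|_\cH^2}\bigoplus_{n\ge0}\frac1{n!}
 |f^{\otimes n}\rangle\langle f^{\otimes n}|,\qquad f=\lambda^{-1/2}u_\lambda .
\]
The following lemma is the classical coherent-state representation of the free gas
\cite{Gla63,Mac75}.

\begin{lem}\label{lem:coherent}
Let $\Psi$ be a measurable function of the particle configuration, bounded below
and viewed as a multiplication operator. Then
\[
 \Tr(\Psi\,\Xi)=\EE[\Psi(\omega_\lambda)\,|\,u],\qquad
 k!\lambda^k\Xi^{(k)}=|u_\lambda^{\otimes k}\rangle\langle u_\lambda^{\otimes k}|,
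 \qquad \EE\Xi=\Gamma_0 .
\]
\end{lem}

\begin{proof}
The first identity is \eqref{eq:poisson}, and the second follows by summing the
exponential series. For the third, note that the Fourier coefficients of $f$ are
independent complex Gaussians of variance $(e^{\lambda h_k}-1)^{-1}$. Multiplying
such a density by $e^{-|z|^2}$ gives $1-e^{-\lambda h_k}$ times the Gaussian
density of variance $e^{-\lambda h_k}$. Also
$\prod_k(1-e^{-\lambda h_k})=Z_0^{-1}$. By Wick's theorem, a Gaussian field $f'$
with covariance $e^{-\lambda h}$ satisfies
$\EE|f'^{\otimes n}\rangle\langle f'^{\otimes n}|=n!(e^{-\lambda h})^{\otimes n}$
on $\cH^n$. So the $n$-th block of $\EE\Xi$ is
$Z_0^{-1}(e^{-\lambda h})^{\otimes n}$.
\end{proof}

\subsection{Free energy lower bound}
Apply the Golden--Thompson inequality on each $\cH^n$, multiply by
$(\lambda n)^j$, and sum over $n$. By Lemma~\ref{lem:coherent}, for every integer
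$j\ge0$,
\begin{equation}\label{eq:GT}
 \frac{Z_\lambda}{Z_0}\Tr\big((\lambda\fN)^j\Gamma_\lambda\big)
 \le\Tr\big((\lambda\fN)^je^{-\WW}\Gamma_0\big)
 =\EE\big[(\lambda\omega_\lambda(\Lambda))^je^{-W_\lambda}\big].
\end{equation}
Taking $j=0$ and using \eqref{eq:weights} and \eqref{eq:g}, we obtain
\begin{equation}\label{eq:lower}
 \log\frac{Z_\lambda}{Z_0}-\log\cZ^\eps\le C\lambda^c .
\end{equation}

\subsection{Free energy upper bound}
Take the trial state $\widetilde\Gamma=\EE[g^\eps\Xi]$. Its kinetic energy
$\Tr(\HH_0\widetilde\Gamma)=\EE[g^\eps\langle u_\lambda,hu_\lambda\rangle]$ is
finite, and hence so is its entropy. Since $g^\eps$ is a function of $u$,
Lemma~\ref{lem:coherent} gives $\Tr(\WW\widetilde\Gamma)=\EE[g^\eps W_\lambda]$,
which is finite too. By monotonicity,
$\fH(\widetilde\Gamma,\Gamma_0)\le\EE[g^\eps\log g^\eps]
=-\EE[g^\eps W_0]-\log\cZ^\eps$. Therefore
\begin{align*}
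 \tfrac12\|\widetilde\Gamma-\Gamma_\lambda\|_{\cS^1}^2
 \le\fH(\widetilde\Gamma,\Gamma_\lambda)
 &=\fH(\widetilde\Gamma,\Gamma_0)+\Tr(\WW\widetilde\Gamma)+\log\frac{Z_\lambda}{Z_0}\\
 &\le\EE\big[g^\eps(W_\lambda-W_0)\big]+\log\frac{Z_\lambda}{Z_0}-\log\cZ^\eps .
\end{align*}
The last expectation is at most $C\lambda^c$, by Lemma~\ref{lem:poisson} and
\eqref{eq:g}. Combining this with \eqref{eq:lower} yields
\begin{equation}\label{eq:main}
 \Big|\log\frac{Z_\lambda}{Z_0}-\log\cZ^\eps\Big|
 +\|\Gamma_\lambda-\widetilde\Gamma\|_{\cS^1}\le C\lambda^c .
\end{equation}
In view of \eqref{eq:g}, this proves \eqref{eq:thm1}, with error $O(\eps^c)$.

\section{Convergence of density matrices}\label{sec6}

\subsection{Comparison with the trial state}
Passing from states to density matrices through particle-number moments is also a
step in \cite{NZZ25,NYZ26}. Here the moments come directly from \eqref{eq:GT}.

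\begin{lem}\label{lem:rdm}
For every $k\ge1$, we have
$\lambda^k\|\Gamma_\lambda^{(k)}-\widetilde\Gamma^{(k)}\|_{\cS^1}
\le C_k\lambda^c|\log\lambda|^k$.
\end{lem}

\begin{proof}
By \eqref{eq:main} and \eqref{eq:g}, $Z_\lambda/Z_0\ge c$. Hence \eqref{eq:GT} and
Lemma~\ref{lem:coherent} give
\[
 \Tr\big((\lambda\fN)^{2k}(\Gamma_\lambda+\widetilde\Gamma)\big)
 \le\EE\big[(\lambda\omega_\lambda(\Lambda))^{2k}(Ce^{-W_\lambda}+g^\eps)\big]
 \le C_k|\log\lambda|^{2k}.
\]
The last step uses Lemma~\ref{lem:poisson}, Proposition~\ref{prop:nelson} and
\eqref{eq:g}. Partial traces contract the trace norm, so by the Cauchy--Schwarz
inequality,
\[
 \lambda^k\|\Gamma_\lambda^{(k)}-\widetilde\Gamma^{(k)}\|_{\cS^1}
 \le\sum_n(\lambda n)^k\|(\Gamma_\lambda-\widetilde\Gamma)_n\|_{\cS^1}
 \le\|\Gamma_\lambda-\widetilde\Gamma\|_{\cS^1}^{1/2}
 \Big(\Tr\big((\lambda\fN)^{2k}(\Gamma_\lambda+\widetilde\Gamma)\big)\Big)^{1/2}.
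\]
Now apply \eqref{eq:main}.
\end{proof}

\subsection{Hilbert--Schmidt and trace class convergence}
For $Y\in L^2(\mu_0)$, define
$\gamma_k(Y)=\EE[Y|u^{\otimes k}\rangle\langle u^{\otimes k}|]$ through its matrix
elements in the Fourier basis. The limits in \eqref{eq:thm2} and \eqref{eq:thm3}
are $\gamma_k(g)$ and $\gamma_1(g-1)$. The following duality bounds are those of
\cite[Lemma~C.1]{NYZ26}, and we include the argument.

\begin{lem}\label{lem:gamma}
We have $\|\gamma_k(Y)\|_{\cS^2}\le C_k\|Y\|_2$. If $\EE Y=0$, then also
$\|\gamma_1(Y)\|_{\cS^1}\le C\|Y\|_2$.
\end{lem}

\begin{proof}
Let $K$ be an operator on $\cH^{\otimes k}$ with finitely many nonzero Fourier
matrix elements, and put $X=\langle u^{\otimes k},Ku^{\otimes k}\rangle$. Then
$\Tr(K\gamma_k(Y))=\EE[XY]$. By Wick's theorem, $\gamma_{2k}(1)$ is
$(2k)!(h^{-1})^{\otimes2k}$ times the projection onto symmetric functions. Hence
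\[
 \|X\|_2^2=\Tr\big((K\otimes K^*)\gamma_{2k}(1)\big)
 \le(2k)!\,\|h^{-1}\|_{\cS^2}^{2k}\|K\|_{\cS^2}^2 .
\]
If $k=1$ and $\EE Y=0$, we may replace $X$ by $X-\EE X$, and
\[
 \|X-\EE X\|_2=\|h^{-1/2}Kh^{-1/2}\|_{\cS^2}\le\|h^{-1}\|_{\cS^2}\|K\|_{\rm op}.
\]
Such operators $K$ are dense in $\cS^2$ and in the compact operators, and
$h^{-1}\in\cS^2$. Both claims follow by duality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:thm2} and \eqref{eq:thm3}]
View $m_\lambda$ as a Fourier multiplier, so that $u_\lambda=m_\lambda u$. By
Lemma~\ref{lem:coherent},
\[
 k!\lambda^k\widetilde\Gamma^{(k)}
 =m_\lambda^{\otimes k}\gamma_k(g^\eps)\,m_\lambda^{\otimes k},\qquad
 \lambda\big(\widetilde\Gamma^{(1)}-\Gamma_0^{(1)}\big)
 =m_\lambda\gamma_1(g^\eps-1)\,m_\lambda .
\]
By Lemma~\ref{lem:gamma} and \eqref{eq:g}, $\gamma_k(g^\eps)\to\gamma_k(g)$ in
$\cS^2$ and $\gamma_1(g^\eps-1)\to\gamma_1(g-1)$ in $\cS^1$. The operators
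$m_\lambda^{\otimes k}$ are self-adjoint contractions that tend strongly to the
identity. Approximation by finite-rank operators then shows that
$m_\lambda^{\otimes k}Km_\lambda^{\otimes k}\to K$ in $\cS^j$ for every
$K\in\cS^j$, $j=1,2$. Consequently,
\[
 k!\lambda^k\widetilde\Gamma^{(k)}\to\gamma_k(g)\ \text{ in }\cS^2,\qquad
 \lambda\big(\widetilde\Gamma^{(1)}-\Gamma_0^{(1)}\big)\to\gamma_1(g-1)
 \ \text{ in }\cS^1 .
\]
By Lemma~\ref{lem:rdm}, we may replace $\widetilde\Gamma$ by $\Gamma_\lambda$ in
both limits. This completes the proof of Theorem~\ref{thm}.
\end{proof}

\appendix
\section{Identification of the counterterms}\label{app}

We recall the definition in \cite[Section~3.1]{NYZ26} and show that it agrees with
\eqref{eq:F}. A graph $\fg$ on a vertex set $S$ consists of a multiset of edges
between distinct vertices and a set of marked vertices. It stands for the monomial
$\prod_{\text{edges }ij}G_{ij}\prod_{\text{marked }j}\varrho_j$, where $G_{ij}$
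represents $G(x_i-x_j)$ and $\varrho_j$ represents $\Wick{|u(x_j)|^2}$. Let $m_\fg$
be the number of its cycles of length at least three. Call a graph
\emph{elementary} if each component is either an unmarked cycle of length at least
two, or a path (possibly a single vertex) with exactly one marked vertex, located
at an end.

The coefficients in \cite{NYZ26} are $C_\fg=-1$ if $\fg$ has no edges and all its
vertices are marked, and otherwise
\begin{equation}\label{eq:rec}
 C_\fg=2^{m_\fg}\one_{\{\fg\text{ is elementary and unmarked}\}}
 -\sum_{\emptyset\ne T\subsetneq S}\ \sum_{\fg'\prec_T\fg}
 2^{m_\fg-m_{\fg'}}C_{\fg'} .
\end{equation}
Here $\fg'\prec_T\fg$ means that $\fg$ arises from the graph $\fg'$ on $T$ by
adding the vertices of $S\setminus T$, unmarked, and the edges of an elementary
graph $\fe$ on $S$ with marked set $T$. Graphs that are never produced in this way
have coefficient zero. Put $Q_S=-\sum_\fg C_\fg\,\fg$ and $Q_\emptyset=1$. For
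$\fP(z)=|z|^{2r}$, the $l$-th kernel of \cite{NYZ26} is $\binom rl$ times the
integral in $x_{l+1:p}$ of $w$ against the coefficient of
$\varrho_1\cdots\varrho_l$ in $Q_{[r]}$. A general $\fP$ is treated by linearity.

No component of $\fe$ contains two vertices of $T$, so $m_\fg-m_{\fg'}=m_\fe$.
Orient each path of $\fe$ towards its marked end, and each cycle in either
direction. The result is the graph $i\to\sigma(i)$ of some $\sigma\in\fJ(S,T)$.
Each $\fe$ gives $2^{m_\fe}$ such maps, and each $\sigma\in\fJ(S,T)$ comes from
exactly one $\fe$. Hence
$\sum_\fe2^{m_\fe}\prod_{\text{edges }ij\text{ of }\fe}G_{ij}=A_{S,T}$. Multiplying
\eqref{eq:rec} by $\fg$ and summing, we get
\[
 \prod_{j\in S}\varrho_j-Q_S=\sum_{T\subsetneq S}A_{S,T}Q_T,
 \qquad\text{that is,}\qquad
 Q_S=\sum_{T\subseteq S}B_{S,T}\prod_{j\in T}\varrho_j .
\]
The coefficient in question is therefore $B_{[r],[l]}$, as in \eqref{eq:F}. For
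example, $B_{[3],[2]}=-G_{13}-G_{23}$ and $B_{[3],[1]}=2G_{12}G_{13}-G_{23}^2$, in
agreement with \cite[Remark~2.2]{NYZ26}.

\end{document}
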